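\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\nG}{\nabla_\Gamma}
\newcommand{\dG}{\operatorname{div}_\Gamma}

\begin{document}

\title[Heat equation in a moving thin domain with rough data]{Sharp error estimates for the heat equation in a moving thin domain with rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

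\begin{abstract}
We compare the heat equation under the no-flux condition in a domain of width $\eps$ around a moving closed hypersurface with its thin-film limit.
We prove that the error in the sup-norm is at most $c\eps$ times the size of the data, with no smoothness assumption on the data.
The earlier sup-norm estimate, due to Miura, involves up to three derivatives of the limit solution.
Our estimate holds in every $L^p$-norm and for Lipschitz boundaries, its constant does not depend on the length of the time interval, and its rate is optimal for every geometry.
We also prove a pointwise Gaussian bound for the difference of the fundamental solutions, give a surface equation which is accurate to order $\eps^2$ for all bounded data, and determine exactly when the limit equation itself has this accuracy.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Problem settings and main results}
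Let $\Gamma(t)$, $t\in[0,T]$, be a smooth family of closed connected hypersurfaces in $\mathbb{R}^n$, $n\geq2$, and put $m=n-1$.
We write $\nu$ for the outer unit normal, $V$ for the normal velocity, $W=-\nG\nu$ for the Weingarten map, $H=\operatorname{tr}W$ for the mean curvature, and $\partial^\circ$ for the time derivative along $V\nu$.
Let $g_0<g_1$ be Lipschitz functions on $S_T=\bigcup_{t\in[0,T]}\Gamma(t)\times\{t\}$ and let $g=g_1-g_0$.
For small $\eps>0$ set
\[
\Omega_\eps(t)=\{y+r\nu(y,t)\mid y\in\Gamma(t),\ \eps g_0(y,t)<r<\eps g_1(y,t)\}
\]
and $Q_{\eps,T}=\bigcup_{t\in(0,T)}\Omega_\eps(t)\times\{t\}$.
Given a diffusion coefficient $k>0$, we study
\begin{equation}\label{E:Heat}
\left\{
\begin{aligned}
\partial_t\rho^\eps-k\Delta\rho^\eps&=f^\eps &&\text{in }Q_{\eps,T},\\
k\,\partial_{\nu_\eps}\rho^\eps+V_\eps\rho^\eps&=0 &&\text{on }\partial\Omega_\eps(t),\ t\in(0,T),\\
\rho^\eps|_{t=0}&=\rho_0^\eps &&\text{in }\Omega_\eps(0),
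\end{aligned}
\right.
\end{equation}
where $\nu_\eps$ and $V_\eps$ are the outer unit normal and the normal velocity of $\partial\Omega_\eps(t)$.
Miura \cite{Miu17} identified the limit of \eqref{E:Heat} as $\eps\to0$ to be
\begin{equation}\label{E:Limit}
\partial^\circ(g\eta)-gVH\eta-k\dG(g\nG\eta)=gf\quad\text{on }S_T,\qquad \eta|_{t=0}=\eta_0 .
\end{equation}

Let $\bar\eta$ denote the extension of $\eta$ which is constant along the normals of $\Gamma(t)$.
In \cite{Miu17} the error $\rho^\eps-\bar\eta$ is shown to be of order $\eps$ in a normalized $L^2$-norm, and only the $L^2$-norms of the data enter the bound.
The known result for the sup-norm is weaker.
For smooth $g_0,g_1$ and classical solutions, \cite[Theorems 1.1 and 1.2]{Miu23} give
\begin{equation}\label{E:Miura}
\begin{aligned}
\sup|\rho^\eps-\bar\eta|&\leq c_T\bigl(\sup|\rho_0^\eps-\bar\eta_0|+\sup|f^\eps-\bar f|\bigr)\\
&\quad+c_T\,\eps\Bigl(\|\eta\|_{C^{2,1}}+\sum_{i=0,1}\|\nG g_i\cdot\nG\eta\|_{C^{2,1}}\Bigr),
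\end{aligned}
\end{equation}
where the $C^{2,1}$-norm contains two space derivatives and one time derivative.
Whether the last sum can be removed is left open there.
We show that all derivatives can be removed from \eqref{E:Miura}, without any loss in the rate.

Fix $r_0>0$ such that every $\Gamma(t)$ has a closed tubular neighborhood of radius $r_0$, and fix $\eps_0\in(0,1)$ with $\eps_0|g_i|\leq r_0$.
We always assume $\eps\in(0,\eps_0)$.
Let $L\geq1$ be a common upper bound, on $[0,T]$, for
\begin{itemize}
\item the area and the intrinsic diameter of $\Gamma(t)$, and $|(I-rW)^{-1}|$ for $|r|\leq r_0$;
\item the norms of $W$, $V$, and their derivatives up to order two in $\nG$ and $\partial^\circ$;
\item $1/g$, $|g_i|$, $|\nG g_i|$, and $|\partial^\circ g_i|$ for $i=0,1$.
\end{itemize}
Such an $L$ exists by compactness.
Unless stated otherwise, $c$ denotes positive constants which depend only on $n$, $k$, and $L$.
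In particular, for given $L$ they do not depend on $T$.

Solutions are understood in the weak sense of Section \ref{S:Prelim}, which includes the classical solutions in \eqref{E:Miura}.
For $1\leq p\leq\infty$ we write $\|\cdot\|_p$ both for the norm of $L^p(\Gamma(t))$ and for that of $L^p(\Omega_\eps(t),\eps^{-1}dx)$.
We set
\[
M_\eps\rho(y)=\frac1{\eps g}\int_{\eps g_0}^{\eps g_1}\rho(y+r\nu)\det(I-rW)\,dr,\qquad
\lambda=\frac{k\pi^2}{(\max_{S_T}g)^2}.
\]
Thus $M_\eps$ is the weighted average used in \cite{Miu17}, and $\lambda/\eps^2$ is the first positive Neumann eigenvalue of $-k\partial_r^2$ on the longest cross section.

\begin{theorem}\label{T:Main}
Let $\rho^\eps$ and $\eta$ solve \eqref{E:Heat} and \eqref{E:Limit}.
For all $1\leq p\leq\infty$ and $t\in[0,T]$,
\begin{equation}\label{E:Main}
\|\rho^\eps(t)-\bar\eta(t)\|_p\leq c\Bigl(\|\rho_0^\eps-\bar\eta_0\|_p+\int_0^t\|f^\eps-\bar f\|_p\,ds\Bigr)
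+c\eps\Bigl(\|\eta_0\|_p+\int_0^t\|f\|_p\,ds\Bigr).
\end{equation}
More precisely, with $N_\sigma(\rho,\zeta)=\|M_\eps\rho-\zeta\|_p+e^{-\lambda\sigma/\eps^2}\|\rho-\bar\zeta\|_p+\eps\|\rho\|_p$,
\begin{equation}\label{E:Layer}
\|\rho^\eps(t)-\bar\eta(t)\|_p\leq cN_t(\rho_0^\eps,\eta_0)+c\int_0^tN_{t-s}(f^\eps(s),f(s))\,ds .
\end{equation}
\end{theorem}

Since $\sup|f|\leq c\|\eta\|_{C^{2,1}}$ by \eqref{E:Limit}, the case $p=\infty$ contains \eqref{E:Miura}.
The estimate \eqref{E:Layer} also covers data which vary by order one across the thin domain.

Theorem \ref{T:Main} has a pointwise counterpart.
Let $G_\eps$ and $G$ be the fundamental solutions of \eqref{E:Heat} and \eqref{E:Limit}, normalized so that, in the absence of sources,
\[
\rho^\eps(x,t)=\int_{\Omega_\eps(s)}G_\eps(x,t;x',s)\rho^\eps(x',s)\,dx',\quad
\eta(y,t)=\int_{\Gamma(s)}G(y,t;y',s)(g\eta)(y',s)\,dy'.
\]
We write $x=y+r\nu(y,t)\in\Omega_\eps(t)$ and $x'=y'+r'\nu(y',s)\in\Omega_\eps(s)$, and put
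\[
\Theta=(t-s)^{-m/2}\exp\Bigl(-\frac{|y-y'|^2}{c(t-s)}\Bigr)\quad\text{if }t-s\leq1,\qquad \Theta=1\quad\text{if }t-s>1 .
\]

\begin{theorem}\label{T:Kernel}
If $t-s\geq\eps^2$, then
\[
|\eps G_\eps(x,t;x',s)-G(y,t;y',s)|\leq c\bigl(\eps+e^{-\lambda(t-s)/\eps^2}\bigr)\Theta .
\]
\end{theorem}

The next result accounts for the whole error of order $\eps$ at positive times, under the same assumptions.
Let
\[
\mu=\frac{g_0+g_1}{2},\qquad g_*=g\,e^{-\eps\mu(H+V/k)},
\]
and consider the corrected equation on $S_T$
\begin{equation}\label{E:Corr}
\left\{
\begin{aligned}
\partial^\circ(g_*\eta_*)-g_*VH\eta_*-\dG\bigl(g_*\{ke^{2\eps\mu W}\nG\eta_*-2\eps\mu\,\eta_*\nG V\}\bigr)&=gM_\eps f^\eps,\\
g_*\eta_*|_{t=0}&=gM_\eps\rho_0^\eps .
\end{aligned}
\right.
\end{equation}
Let $G_*$ be its fundamental solution, normalized like $G$ with $g_*$ in place of $g$.

\begin{theorem}\label{T:Second}
Let $\vartheta(\sigma)=\eps^2(1+\sigma^{-1/2})+e^{-\lambda\sigma/\eps^2}$.
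If $t-s\geq\eps^2$, then
\begin{equation}\label{E:Ker2}
|\eps G_\eps(x,t;x',s)-e^{-rV(y,t)/k}G_*(y,t;y',s)|\leq c\,\vartheta(t-s)\,\Theta .
\end{equation}
Moreover, for all $1\leq p\leq\infty$ and $t\in(0,T]$,
\begin{equation}\label{E:Second}
\|\rho^\eps(t)-e^{-rV/k}\bar\eta_*(t)\|_p\leq c\,\vartheta(t)\|\rho_0^\eps\|_p+c\int_0^t\vartheta(t-s)\|f^\eps(s)\|_p\,ds .
\end{equation}
\end{theorem}

Since $\int_0^t\vartheta\,d\sigma\leq c\eps^2(1+t)$, the error in \eqref{E:Second} is $O(\eps^2)$ at each $t>0$ for all bounded data.
If $\Gamma(t)$ is the middle surface, that is $\mu=0$, then the operator in \eqref{E:Corr} is the one in \eqref{E:Limit}.

Our last theorem shows that the rate in \eqref{E:Main} cannot be improved for any geometry, and identifies the geometries for which it improves for fixed data and a fixed time.

\begin{theorem}\label{T:Sharp}
Fix $\Gamma(t)$, $g_0$, and $g_1$, and take $\rho_0^\eps=\bar\eta_0$ and $f^\eps=\bar f$.
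\begin{enumerate}
\item[(i)] There is $c_0>0$, depending on the geometry and on $k$, such that for every small $\eps$ one can find a smooth $\eta_0\not\equiv0$ for which, with $f=0$,
\[
\sup_{0\leq t\leq\eps^2}\|\rho^\eps(t)-\bar\eta(t)\|_p\geq c_0\,\eps\|\eta_0\|_p\quad\text{for all }1\leq p\leq\infty .
\]
\item[(ii)] The following are equivalent.
\begin{enumerate}
\item[(a)] $V=0$ and $(g_0+g_1)W=0$ on $S_T$.
\item[(b)] $\|\rho^\eps(t)-\bar\eta(t)\|_\infty=O(\eps^2)$ for all fixed bounded $\eta_0,f$ and all $t\in(0,T]$.
\item[(c)] $\|\rho^\eps(t)-\bar\eta(t)\|_\infty=o(\eps)$ for all fixed bounded $\eta_0,f$ and all $t\in(0,T]$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\subsection{Idea of the proofs}
In \cite{Miu23} an approximate solution is built from $\eta$ and inserted into \eqref{E:Heat}, which costs derivatives of $\eta$.
We compare the coefficients of the equations instead.
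Across the thin domain, the equilibrium distribution of mass is $e^{-rV/k}\det(I-rW)\,dr$; the exponential factor already occurs in the a priori estimate of \cite{Miu23}.
We take the normalized primitive of this weight as a new transverse coordinate $z\in(0,\eps)$.
Then \eqref{E:Heat} becomes a divergence form equation on $\Gamma(t)\times(0,\eps)$ whose coefficients are $O(\eps)$-close in $L^\infty$ to those of a model equation.
The model separates into cosine modes in $z$.
Its zeroth mode is \eqref{E:Limit}, and the others decay at least like $e^{-\lambda t/\eps^2}$.

It remains to show that fundamental solutions depend in a Lipschitz way on bounded measurable coefficients, uniformly in $\eps$.
By repeated reflection in $z$, the De Giorgi--Nash--Moser estimates hold with uniform constants.
We split the perturbation into dyadic shells around the point of evaluation.
H\"older continuity makes the contributions of the shells summable, so that no logarithm appears.
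The Gaussian factor comes from the exponential weights of Davies \cite{Dav87}, and long times are reached by Doeblin's contraction argument.

The coefficients of \eqref{E:Corr} are chosen so that the tangential part of the perturbation has average $O(\eps^2)$ in $z$.
To exploit this we split the error at the middle time, as in the nonsmooth data estimates for finite elements in \cite[Chapter 3]{Tho06}.

\subsection{Literature overview}
Parabolic equations in flat thin domains were studied by Hale and Raugel \cite{HalRau92}, and in curved ones by Prizzi, Rinaldi, and Rybakowski \cite{PrRiRy02}.
For Neumann problems around a fixed hypersurface, an $L^2$-resolvent estimate of order $\eps$ is given in \cite{Kva22}.
Kuehn and Sulzbach \cite{KueSul26} obtain higher order approximations in Sobolev norms for reaction-diffusion equations in a stationary planar strip with suitably prepared data.
Formal corrections to the diffusion equation on a stationary surface of small thickness appear in \cite{Oga10,Val15}.

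Moving thin domains were used by Elliott and Stinner \cite{EllSti09} to approximate a surface equation.
The works closest to the present one are those of Miura \cite{Miu17,Miu23} described above.
His later paper \cite{Miu26} derives the thin-film limit of the parabolic $p$-Laplace equation in the same geometry, without a rate.

The Gaussian upper bound in Theorem \ref{T:Stab} below goes back to Aronson \cite{Aro68}.
For time-independent coefficients in Euclidean space, Lipschitz dependence of the kernel on the coefficients follows by analyticity from the perturbation theorem of Auscher \cite{Aus96}; see also \cite{CQHZ98} for stability estimates of heat kernels.
Passing from energy estimates to a pointwise comparison of fundamental solutions is also familiar in homogenization \cite{GenShe20}.
We give a direct proof of Theorem \ref{T:Stab}, since we need time-dependent coefficients and a collapsing domain.

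\subsection{Organization of this paper}
Section \ref{S:Prelim} defines weak solutions and carries out the change of variables.
Section \ref{S:Cyl} contains the uniform estimates in the thin cylinder.
Theorems \ref{T:Main}--\ref{T:Second} are proved in Section \ref{S:Proofs} and Theorem \ref{T:Sharp} in Section \ref{S:Sharp}.

\section{Preliminaries}\label{S:Prelim}

\subsection{Moving thin domain}
For $x=y+r\nu(y,t)$ with $|r|\leq r_0$, let $R=(I-rW)^{-1}$ and $J=\det(I-rW)$, with $W=W(y,t)$.
The matrix $R$ is symmetric and preserves the tangent space.
We have $dx=J\,dy\,dr$.
Viewing $r$ as a function of $(x,t)$, we have for every function $\zeta$ on $S_T$
\begin{equation}\label{E:Geom}
\nabla r=\nu,\quad \partial_tr=-V,\quad \nabla\bar\zeta=R\nG\zeta,\quad
\partial_t\bar\zeta=\partial^\circ\zeta+r\nG V\cdot R\nG\zeta ,
\end{equation}
where the right-hand sides are evaluated at $(y,t)$; see \cite[Section 2]{Miu23}.

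For square integrable data, a weak solution of \eqref{E:Heat} is a function with $\rho^\eps,\nabla\rho^\eps\in L^2(Q_{\eps,T})$ such that
\begin{equation}\label{E:Weak}
\int_{Q_{\eps,T}}(-\rho^\eps\partial_t\varphi+k\nabla\rho^\eps\cdot\nabla\varphi)\,dx\,dt
=\int_{\Omega_\eps(0)}\rho_0^\eps\varphi\,dx+\int_{Q_{\eps,T}}f^\eps\varphi\,dx\,dt
\end{equation}
for all Lipschitz functions $\varphi$ vanishing at $t=T$.

\subsection{Thin cylinder}
Let $X(t)=\Gamma(t)\times(0,\eps)$, with points $\xi=(y,z)$ and measure $d\xi=\eps^{-1}dy\,dz$.
The norms $\|\cdot\|_p$ on $X(t)$ refer to this measure.
Functions on $\Gamma(t)$ are identified with functions on $X(t)$ independent of $z$.
We write
\[
DU=(\nG U,\partial_zU),\qquad \bD U=(DU,U),\qquad \Pi U=\frac1\eps\int_0^\eps U\,dz .
\]
A measurable matrix field $\bA$ acting on vectors $\bD U$ is called \emph{admissible} if $|\bA|\leq c$ and its upper left block $A$, which acts on $DU$, is symmetric with $A\geq c^{-1}I$.
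We consider functions $U$ with $\bD U\in L^2$ such that
\begin{equation}\label{E:Cyl}
\int_0^T\!\!\int_{X(t)}(-U\partial^\circ\phi+\bA\bD U\cdot\bD\phi)\,d\xi\,dt
=\int_{X(0)}U_0\phi\,d\xi+\int_0^T\!\!\int_{X(t)}h\phi\,d\xi\,dt
\end{equation}
for all Lipschitz $\phi$ vanishing at $t=T$.
An admissible $\bA$ is \emph{conservative} if its last row vanishes.
In that case $\int_{X(t)}U\,d\xi$ is constant when $h=0$.
It is \emph{split} if
\begin{equation}\label{E:Split}
\bA\bD U\cdot\bD\phi=\{a(\nG U-U\nG\log\gamma)+Ub\}\cdot\nG\phi+kg^{-2}\partial_zU\,\partial_z\phi ,
\end{equation}
where the tangential matrix field $a$, the tangential vector field $b$, and $\log\gamma$ do not depend on $z$ and are bounded by $c$ together with their first derivatives in $(y,t)$.
We use two split matrices:
\begin{align*}
\bA_0&:\quad a=kI, && b=0, && \gamma=g;\\
\bA_*&:\quad a=ke^{2\eps\mu W}, && b=-2\eps\mu\nG V, && \gamma=g_* .
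\end{align*}
For $U=\gamma\zeta$ independent of $z$, the braces in \eqref{E:Split} equal $\gamma(a\nG\zeta+\zeta b)$.
Hence the weak form of \eqref{E:Limit} is \eqref{E:Cyl} with $\bA=\bA_0$, $U=g\eta$, and $h=gf$.
The weak form of \eqref{E:Corr} is \eqref{E:Cyl} with $\bA=\bA_*$, $U=g_*\eta_*$, and $h=gM_\eps f^\eps$.

\subsection{Change of variables}
Define
\[
\omega(y,t,r)=Je^{-rV/k},\qquad g_\eps=\frac1\eps\int_{\eps g_0}^{\eps g_1}\omega\,dr,\qquad
Z(y,t,r)=\frac1{g_\eps}\int_{\eps g_0}^r\omega(y,t,r')\,dr' .
\]
The map $x\mapsto(y,Z)$ takes $\Omega_\eps(t)$ onto $X(t)$ and is bi-Lipschitz in space and time.
We use it to identify the two sets.
To a function $\rho$ on $\Omega_\eps(t)$ we associate
\begin{equation}\label{E:DefU}
U=g_\eps e^{rV/k}\rho .
\end{equation}
Since $dx=\eps g_\eps e^{rV/k}d\xi$, we have
\begin{equation}\label{E:Mass}
\rho\,dx=\eps U\,d\xi,\qquad \Pi U=gM_\eps\rho ,
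\end{equation}
and the norms $\|\cdot\|_p$ on $\Omega_\eps(t)$ and on $X(t)$ are uniformly equivalent.
Moreover, $\omega=1-r(H+V/k)+r^2\omega_2$, where $\omega_2$ and its first derivatives are bounded.
Integrating in $r$, we find that
\begin{equation}\label{E:geps}
g_\eps=g_*+O(\eps^2)=g+O(\eps),
\end{equation}
and that the first derivatives in $(y,t)$ of the remainders obey the same bounds.

\begin{lemma}\label{L:Change}
There is a conservative admissible matrix $\bA_\eps$ with the following properties.
A function $\rho^\eps$ is a weak solution of \eqref{E:Heat} if and only if the associated function $U$ solves \eqref{E:Cyl} with $\bA=\bA_\eps$, where $U_0$ and $h$ are associated with $\rho_0^\eps$ and $f^\eps$.
Furthermore,
\begin{equation}\label{E:Close}
|\bA_\eps-\bA_0|+|\bA_\eps-\bA_*|\leq c\eps ,
\end{equation}
and for all $u$ and $\phi$ independent of $z$,
\begin{equation}\label{E:Avg}
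\bigl|\Pi\{(\bA_\eps-\bA_*)\bD u\cdot\bD\phi\}\bigr|\leq c\eps^2|\bD u||\bD\phi| .
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $Z$ and \eqref{E:geps},
\begin{equation}\label{E:Z}
c^{-1}\leq\partial_rZ=\omega/g_\eps=g^{-1}+O(\eps),\qquad |\nG Z|+|\partial^\circ Z|\leq c\eps,
\end{equation}
where the last two derivatives are taken at fixed $r$.
Let $\varphi(x,t)=\phi(y,Z,t)$.
By \eqref{E:Geom},
\begin{align*}
\nabla\varphi&=R(\nG\phi+\partial_z\phi\,\nG Z)+\partial_rZ\,\partial_z\phi\,\nu=:\cT D\phi,\\
\partial_t\varphi&=\partial^\circ\phi+\partial^\circ Z\,\partial_z\phi+(r\nG V-V\nu)\cdot\cT D\phi .
\end{align*}
In the same way, \eqref{E:DefU} gives
\[
k\,g_\eps e^{rV/k}\nabla\rho^\eps=k\cT DU-U(kR\nG\log g_\eps+rR\nG V+V\nu).
\]
We insert these formulas into \eqref{E:Weak} and divide by $\eps$.
The two terms containing $V\nu$ cancel, and we obtain \eqref{E:Cyl} with
\[
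\bA_\eps\bD U\cdot\bD\phi=\bigl\{k\cT DU-kUR\nG\log g_\eps-rU(I+R)\nG V\bigr\}\cdot\cT D\phi-U\,\partial^\circ Z\,\partial_z\phi .
\]
The linear map $\cT$ is block triangular, and $\cT$ and $\cT^{-1}$ are bounded by \eqref{E:Z}.
Thus $\bA_\eps$ is admissible and conservative.
Since $R=I+O(\eps)$ and $\cT D\phi=\nG\phi+g^{-1}\partial_z\phi\,\nu+O(\eps)|D\phi|$, we get \eqref{E:Close} from \eqref{E:geps} and \eqref{E:Z}.

If $u$ and $\phi$ are independent of $z$, then
\[
\bA_\eps\bD u\cdot\bD\phi=\bigl\{kR^2(\nG u-u\nG\log g_\eps)-ru(R+R^2)\nG V\bigr\}\cdot\nG\phi .
\]
Here $R^2=I+2rW+O(\eps^2)$ and $r(R+R^2)=2rI+O(\eps^2)$, while
\[
\Pi r=\frac1{\eps g_\eps}\int_{\eps g_0}^{\eps g_1}r\omega\,dr=\eps\mu+O(\eps^2).
\]
Together with \eqref{E:geps}, this proves \eqref{E:Avg}.
\end{proof}

\subsection{Reduction to a fixed surface}\label{SS:Freeze}
Consider a time interval of length at most $2$ starting at $t_0$.
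Let $\Sigma=\Gamma(t_0)$ and $X=X(t_0)$, let $\Phi_t\colon\Sigma\to\Gamma(t)$ be the flow of $V\nu$, and let $\Psi$ be the differential of $(y,z)\mapsto(\Phi_t(y),z)$.
The first two tangential derivatives of $V\nu$ are bounded.
By Gronwall's inequality, $\Psi$ and $\Psi^{-1}$ are therefore bounded by $c$ together with their first derivatives.
The function $\hat U=(\det\Psi)\,U\circ\Phi_t$ solves an equation of the form \eqref{E:Cyl} on the fixed cylinder $X$, with $\partial_t$ in place of $\partial^\circ$ and with $\hat\bA$ defined by
\[
\hat\bA\bD\hat U\cdot\bD(\phi\circ\Phi_t)=(\det\Psi)\,(\bA\bD U\cdot\bD\phi)\circ\Phi_t .
\]
The map $\bA\mapsto\hat\bA$ is linear, bounded, and independent of $z$.
It preserves admissibility, conservativity, \eqref{E:Close}, and \eqref{E:Avg}.
It also preserves the split form, since $(a,b,\gamma)$ becomes $(\Psi^{-1}a\Psi^{-T},\Psi^{-1}b,\gamma\det\Psi)$.
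On time intervals of length at most $2$ we therefore work on $X$ and omit the hats.

On a fixed cylinder, Lions' theorem gives a unique weak solution, which is continuous in time with values in $L^2$.
Joining consecutive intervals, we obtain solution operators $\cS(t,s)$ for all $0\leq s\leq t\leq T$, and the solution of \eqref{E:Cyl} is
\begin{equation}\label{E:Duhamel}
U(t)=\cS(t,0)U_0+\int_0^t\cS(t,s)h(s)\,ds .
\end{equation}
By Theorem \ref{T:Stab} these operators extend to $L^1$.
For data which are merely integrable, \eqref{E:Duhamel} is our definition of the solution.

\begin{remark}
A classical solution of \eqref{E:Heat} in the sense of \cite{Miu23} with bounded $f^\eps$ is a weak solution.
Indeed, its gradient is continuous up to the lateral boundary for $t>0$.
Integrating by parts over slightly thinner domains, we obtain the weak form on $[s,T]$ for each $s>0$.
The energy estimate and the continuity of the solution then allow us to let $s\to0$.
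The same applies to \eqref{E:Limit}.
\end{remark}

\section{Uniform estimates for fundamental solutions in the thin cylinder}\label{S:Cyl}

\subsection{Local estimates}
We work on $X=\Sigma\times(0,\eps)$ and on a time interval of length at most $2$.
By the bounds on $W$, each point of $\Sigma$ has a neighborhood which is a graph over a disc of radius $c^{-1}$ with $C^2$-norm at most $c$.
In particular, the area of $\Sigma$ is at least $c^{-1}$.
Let $d_\Sigma(\xi,\xi')$ be the geodesic distance of $y$ and $y'$, and let $d_X(\xi,\xi')=\max\{d_\Sigma(\xi,\xi'),|z-z'|\}$.
A $d_X$-ball of radius $\ell$ has measure at most $c\,v(\ell)$, and at least $c^{-1}v(\ell)$ if $\ell\leq2$, where
\[
v(\ell)=\ell^m\min\{1,\ell/\eps\}.
\]
We write $C_\ell=C_\ell(\xi,t)=\{d_X(\cdot,\xi)<\ell\}\times(t-\ell^2,t]$ and $[U]_C=(|C|^{-1}\int_C|U|^2)^{1/2}$.

Let $\bA$ be admissible and $F\in L^2$, and let $U$ satisfy
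\begin{equation}\label{E:Gen}
\langle\partial_tU,\phi\rangle+\int_X(\bA\bD U+F)\cdot\bD\phi\,d\xi=0\quad\text{for all }\phi\in H^1(X).
\end{equation}
Let $\psi$ be a Lipschitz function on $X$ with $|D\psi|\leq\beta$.
Testing with $e^{2\psi}U$ gives
\[
\frac{d}{dt}\|e^\psi U\|_2^2+c^{-1}\|e^\psi\bD U\|_2^2\leq c(1+\beta^2)\|e^\psi U\|_2^2+c\|e^\psi F\|_2^2,
\]
and hence
\begin{multline}\label{E:Energy}
\sup_{s\leq\tau\leq t}\|e^\psi U(\tau)\|_2+\|e^\psi\bD U\|_{L^2(X\times(s,t))}\\
\leq ce^{c\beta^2(t-s)}\bigl(\|e^\psi U(s)\|_2+\|e^\psi F\|_{L^2(X\times(s,t))}\bigr).
\end{multline}
Testing with $U$ times the square of a cut-off function gives Caccioppoli's inequality
\begin{equation}\label{E:Cacc}
[\bD U]_{C_\ell}\leq c\ell^{-1}[U]_{C_{2\ell}}+c[F]_{C_{2\ell}} .
\end{equation}
Testing with the negative part of $U$ shows that $\cS(t,s)$ preserves positivity.
The adjoint $\cS(t,s)^*$ is the solution operator of the time-reversed equation with matrix $\bA^T$, which is again admissible.

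\begin{lemma}\label{L:DGNM}
There is $\alpha\in(0,1)$, depending only on $n$, $k$, and $L$, such that if $U$ solves \eqref{E:Gen} and $F=0$ in $C_\ell$, then
\[
\sup_{C_{\ell/2}}|U|\leq c[U]_{C_\ell},\qquad
\operatorname*{osc}_{C_{\ell'}}U\leq c(\ell'/\ell)^\alpha[U]_{C_\ell}\quad\text{for }0<\ell'\leq\ell/2 .
\]
\end{lemma}

\begin{proof}
Extend $U$ to $\Sigma\times\mathbb{R}$ as an even $2\eps$-periodic function of $z$.
Extend $\bA$ in the same way, conjugating it on the reflected strips by the matrix which changes the sign of the $\partial_z$-component.
Test functions in \eqref{E:Gen} satisfy no boundary condition, so we may add the weak forms over the strips.
Thus the extension is a weak solution, with admissible coefficients, in the cylinder $\tilde C_\ell$ of radius $\ell$ over $\Sigma\times\mathbb{R}$.

The folding map takes $\tilde C_\ell$ onto $C_\ell$, up to null sets, with multiplicity at most $c\max\{1,\ell/\eps\}$.
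Hence $[U]_{\tilde C_\ell}\leq c[U]_{C_\ell}$.
In a graph chart the extended equation is a uniformly parabolic divergence form equation in $\mathbb{R}^n$ with bounded measurable coefficients, and the bounds do not depend on $\eps$.
For such equations the two inequalities are the interior De Giorgi--Nash--Moser estimates \cite{AroSer67}, \cite[Chapter III, Sections 8 and 10]{LSU68}.
If $\ell$ exceeds the size of the charts, we cover by a bounded number of smaller cylinders.
\end{proof}

\subsection{Dependence on the coefficients}
For $\sigma>0$ let
\[
\cG_\sigma(\xi,\xi')=\frac1{v(\sqrt\sigma)}\exp\Bigl(-\frac{d_X(\xi,\xi')^2}{c\sigma}\Bigr),\qquad
\cH_\sigma(\xi,\xi')=\frac1{\sigma^{m/2}}\exp\Bigl(-\frac{d_\Sigma(\xi,\xi')^2}{c\sigma}\Bigr).
\]
The constant in the exponents may increase from line to line.
Both functions have integral at most $c$ in each variable, and $\cG_\sigma\leq\cH_\sigma$ if $\sigma\geq\eps^2$.

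\begin{theorem}\label{T:Stab}
Let $\bA_1$ and $\bA_2$ be admissible with $|\bA_1-\bA_2|\leq\delta$, where $\delta>0$.
For $0<t-s\leq2$ the operators $\cS_i(t,s)$ have continuous kernels $K_i(\xi,t;\xi',s)$, which solve the equation in $(\xi,t)$ and the adjoint equation in $(\xi',s)$, and
\[
0\leq K_i\leq c\,\cG_{t-s},\qquad |K_1-K_2|\leq c\,\delta\,\cG_{t-s}.
\]
\end{theorem}

\begin{proof}
Fix $U_0\in L^2(X)$, $\xi\in X$, and $\psi$ with $|D\psi|\leq\beta$.
Let $\ell_j=2^{-j}\sqrt{t-s}$ and $C^j=C_{\ell_j}(\xi,t)$.
With a sufficiently large constant in the exponent, set
\[
N=e^{c\beta^2(t-s)-\psi(\xi)}v(\ell_0)^{-1/2}\|e^\psi U_0\|_2 .
\]
Let $U_i=\cS_i(\cdot,s)U_0$ for $i=1,2$.
The difference $w=U_1-U_2$ vanishes at time $s$ and solves \eqref{E:Gen} with $\bA=\bA_1$ and $F=(\bA_1-\bA_2)\bD U_2$.
On $C^0$ we have $|\psi-\psi(\xi)|\leq c\beta\ell_0\leq c(1+\beta^2\ell_0^2)$.
Applying \eqref{E:Energy} first to $U_i$ and then to $w$, we therefore get
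\[
[U_i]_{C^0}\leq cN,\qquad [w]_{C^0}\leq c\delta N .
\]
By Lemma \ref{L:DGNM}, $|U_i|\leq cN$ on $C^1$.
The function $U_2-U_2(\xi,t)$ solves \eqref{E:Gen} with matrix $\bA_2$ and forcing term $U_2(\xi,t)\bA_2\bD1$, which is bounded by $cN$.
Thus \eqref{E:Cacc} and the oscillation bound for $U_2$ yield, for $j\geq2$,
\begin{equation}\label{E:Morrey}
\ell_j[F]_{C^j}\leq\delta\ell_j[\bD U_2]_{C^j}\leq c\delta(2^{-j\alpha}+\ell_j)N\leq c\delta2^{-j\alpha}N .
\end{equation}

For $j\geq2$ let $w_j$ solve \eqref{E:Gen} with matrix $\bA_1$, forcing term $F\mathbf{1}_{C^j}$, and $w_j(s)=0$.
By \eqref{E:Energy} without weight and \eqref{E:Morrey},
\[
\sup_\tau\|w_j(\tau)\|_2\leq c\|F\|_{L^2(C^j)}\leq c\delta2^{-j\alpha}v(\ell_j)^{1/2}N,
\]
so that $[w_j]_{C^j}+[w_j]_{C^{j+1}}\leq c\delta2^{-j\alpha}N$.
The forcing term of $w-w_2$ vanishes in $C^2$, and that of $w_j-w_{j+1}$ vanishes in $C^{j+1}$.
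Lemma \ref{L:DGNM} gives
\[
\sup_{C^3}|w-w_2|\leq c\delta N,\qquad \sup_{C^{j+2}}|w_j-w_{j+1}|\leq c\delta2^{-j\alpha}N .
\]
Summing, we find $|w-w_j|\leq c\delta N$ on $C^{j+1}$, and hence $[w]_{C^{j+1}}\leq c\delta N$ for all $j\geq2$.
Since $w=U_1-U_2$ is continuous, we conclude that $|w(\xi,t)|\leq c\delta N$.

We have shown that
\begin{equation}\label{E:2inf}
\|e^\psi\cS_ie^{-\psi}\|_{2\to\infty}+\delta^{-1}\|e^\psi(\cS_1-\cS_2)e^{-\psi}\|_{2\to\infty}
\leq ce^{c\beta^2(t-s)}v(\sqrt{t-s})^{-1/2}
\end{equation}
for $\cS_i=\cS_i(t,s)$.
Applying this to the adjoint operators and $-\psi$, we get the same bound for the norms from $L^1$ to $L^2$.
With $\tau=(s+t)/2$ we have $\cS_i(t,s)=\cS_i(t,\tau)\cS_i(\tau,s)$ and
\[
(\cS_1-\cS_2)(t,s)=(\cS_1-\cS_2)(t,\tau)\,\cS_1(\tau,s)+\cS_2(t,\tau)\,(\cS_1-\cS_2)(\tau,s).
\]
So \eqref{E:2inf} holds for the norms from $L^1$ to $L^\infty$, with the power $-1$ in place of $-1/2$.
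In particular, the kernels exist.
By Lemma \ref{L:DGNM}, $\cS_i(t,\tau)$ and $\cS_i(\tau,s)^*$ map $L^2$ boundedly into H\"older continuous functions for any $\tau\in(s,t)$.
The factorization of $\cS_i(t,s)$ therefore shows that $K_i$ is continuous and solves the two equations.
Finally,
\[
K_i+\delta^{-1}|K_1-K_2|\leq c\,v(\sqrt{t-s})^{-1}\exp\{c\beta^2(t-s)-\psi(\xi)+\psi(\xi')\},
\]
and we choose $\psi=\beta d_X(\cdot,\xi')$ with $\beta=d_X(\xi,\xi')/\{2c(t-s)\}$.
\end{proof}

\subsection{Split coefficients}
Let $\bA$ be split, with solution operators $\cS(t,s)$ and kernel $K$.
Data independent of $z$ give solutions independent of $z$, and these solve an equation on the surface.
We put $\cP(t,s)=\cS(t,s)\Pi$.
Its kernel $\kappa$ depends only on $(y,t;y',s)$ and is the fundamental solution of that surface equation.

\begin{lemma}\label{L:Split}
For all $s,t\in[0,T]$ with $t-s\geq\eps^2$,
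\begin{equation}\label{E:Modes}
|K-\kappa|\leq ce^{-\lambda(t-s)/\eps^2}\kappa .
\end{equation}
For $0<t-s\leq2$,
\begin{equation}\label{E:Grad}
\kappa+\sqrt{t-s}\,(|\nabla_y\kappa|+|\nabla_{y'}\kappa|)\leq c\,\cH_{t-s},
\end{equation}
and $\kappa\geq c^{-1}$ for $1\leq t-s\leq2$.
\end{lemma}

\begin{proof}
Let $U=\cS(\cdot,s)U_0$ and $e_j(z)=\sqrt2\cos(j\pi z/\eps)$ for $j\geq1$.
We use the test functions $\phi(y,t)$ and $\phi(y,t)e_j(z)$.
This shows that $\Pi U$ solves the surface equation, and that $u_j=\Pi(Ue_j)$ solves it with the additional absorption term $k(j\pi)^2(\eps g)^{-2}u_j$.
The coefficient of this term is at least $\lambda j^2/\eps^2$.
By the weak comparison principle,
\[
|u_j(t)|\leq e^{-\lambda j^2(t-s)/\eps^2}\cP(t,s)|u_j(s)|\leq\sqrt2\,e^{-\lambda j^2(t-s)/\eps^2}\cP(t,s)|U_0| .
\]
Summing the cosine series, we get $|K-\kappa|\leq2\kappa\sum_{j\geq1}e^{-\lambda j^2(t-s)/\eps^2}$, which implies \eqref{E:Modes}.

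Now let $t-s\leq2$.
Averaging the bound $K\leq c\,\cG_{t-s}$ in $z'$ gives $\kappa\leq c\,\cH_{t-s}$.
Since $a$, $b$, and $\log\gamma$ are Lipschitz, both $\kappa/\gamma(y,t)$ as a function of $(y,t)$ and $\kappa$ as a function of $(y',-s)$ solve equations on $\Sigma$ of the form
\[
\partial_tu=\dG(a\nG u)+b'\cdot\nG u+b''u,\qquad |b'|+|b''|\leq c .
\]
For Lipschitz $a$, weak solutions satisfy the interior gradient estimate $\ell\sup_{C_{\ell/2}}|\nG u|\leq c\sup_{C_\ell}|u|$; see \cite[Chapter III, Section 11]{LSU68}.
Taking $\ell=\sqrt{t-s}/2$ gives \eqref{E:Grad}.

Finally, $\kappa(\cdot,s+\frac12;y',s)$ has integral one, so its maximum is at least $1/L$.
We apply the parabolic Harnack inequality \cite{AroSer67} along a chain of charts.
The length of the chain is bounded, since the diameter of $\Sigma$ is at most $L$.
For $1\leq t-s\leq2$ this gives $\max_\Sigma\kappa(\cdot,s+\frac12;y',s)\leq c\min_\Sigma\kappa(\cdot,t;y',s)$, and the lower bound follows.
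\end{proof}

From now on we attach the indices $\eps$, $0$, and $*$ to the operators and kernels belonging to $\bA_\eps$, $\bA_0$, and $\bA_*$.
These operators preserve positivity and mass, so they are contractions in $L^1$.
Applying Theorem \ref{T:Stab} on $[t-1,t]$, we see that
\begin{equation}\label{E:Bdd}
K_\eps+K_0+\kappa_0+\kappa_*\leq c\quad\text{whenever }t-s\geq1 .
\end{equation}

\begin{lemma}\label{L:Long}
Let $\kappa$ be $\kappa_0$ or $\kappa_*$.
If $|K_\eps-\kappa|\leq\delta$ whenever $1\leq t-s\leq2$, then $|K_\eps-\kappa|\leq c\delta$ whenever $t-s\geq1$.
\end{lemma}

\begin{proof}
Choose $s=t_0<\dots<t_N=t$ with $1\leq t_i-t_{i-1}\leq2$.
Let $P_i=\cP(t_i,t_{i-1})$ and $E_i=\cS_\eps(t_i,t_{i-1})-P_i$.
Then
\[
\cS_\eps(t,s)-\cP(t,s)=\sum_{i=1}^NP_N\cdots P_{i+1}\,E_i\,\cS_\eps(t_{i-1},s).
\]
By conservation of mass, the range of $E_i$ consists of functions with integral zero.
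On such functions the kernel of $P_i$ may be replaced by $\kappa-c^{-1}$, which is nonnegative by Lemma \ref{L:Split}.
Hence $P_i$ contracts their $L^1$-norm by a factor $q<1$ depending only on $n$, $k$, and $L$.
As an operator from $L^1$ to $L^\infty$, the term with $i=N$ has norm at most $\delta$.
By \eqref{E:Bdd}, a term with $i<N$ has norm at most $cq^{N-1-i}\delta$.
Summation completes the proof.
\end{proof}

\section{Proofs of the main results}\label{S:Proofs}
We write $\sigma=t-s$ and $\theta(\sigma)=\eps+e^{-\lambda\sigma/\eps^2}$.
By \eqref{E:DefU} and \eqref{E:Mass},
\begin{equation}\label{E:Dict}
\eps G_\eps=\frac{e^{-rV(y,t)/k}}{g_\eps(y,t)}K_\eps,\qquad G=\frac{\kappa_0}{g(y,t)},\qquad G_*=\frac{\kappa_*}{g_*(y,t)} .
\end{equation}
When $\sigma\leq2$ we use the reduction of Section \ref{SS:Freeze} with $t_0=s$.
It multiplies all kernels by the same factor $\det\Psi$ and moves points by at most $L\sigma$.
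Therefore a bound by $\cH_\sigma$ on the fixed cylinder gives a bound by $c\Theta$ in the original variables.

\subsection{First order estimates}

\begin{proof}[Proof of Theorem \ref{T:Kernel}]
By Theorem \ref{T:Stab} and \eqref{E:Close},
\begin{equation}\label{E:KK}
|K_\eps-K_0|+|K_\eps-K_*|\leq c\eps\,\cG_\sigma\quad\text{for }0<\sigma\leq2 .
\end{equation}
Combining this with Lemma \ref{L:Split}, we get
\begin{equation}\label{E:First}
|K_\eps-\kappa_0|+|K_\eps-\kappa_*|\leq c\,\theta(\sigma)\cH_\sigma\quad\text{for }\eps^2\leq\sigma\leq2 .
\end{equation}
Since $\theta(\sigma)\leq c\eps$ for $\sigma\geq1$, Lemma \ref{L:Long} gives
\begin{equation}\label{E:FirstLong}
|K_\eps-\kappa_0|\leq c\eps\quad\text{for }\sigma\geq1 .
\end{equation}
The theorem follows from \eqref{E:Dict}, because $e^{-rV/k}/g_\eps=1/g+O(\eps)$ and $\kappa_0\leq c\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
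We claim that for all $s\leq t$ and all $p$,
\begin{equation}\label{E:Ops}
\begin{gathered}
\|\cS_\eps\|_{p\to p}+\|\cS_0\|_{p\to p}\leq c,\qquad \|\cS_\eps-\cS_0\|_{p\to p}\leq c\eps,\\
\|\cS_0(I-\Pi)\|_{p\to p}\leq ce^{-\lambda\sigma/\eps^2}.
\end{gathered}
\end{equation}
For $\sigma\leq2$ the first two bounds follow from Theorem \ref{T:Stab}, \eqref{E:KK}, and Schur's test.
For $\sigma\geq1$ they follow from \eqref{E:Bdd}, \eqref{E:FirstLong}, and \eqref{E:Modes}.
The third bound follows from the first if $\sigma\leq\eps^2$, and from the first and \eqref{E:Modes} otherwise.

Let $U$, $U_0$, and $h$ be associated with $\rho^\eps$, $\rho_0^\eps$, and $f^\eps$, and let $u_0=g\eta_0$.
Since $\Pi u_0=u_0$,
\[
\cS_\eps U_0-\cS_0u_0=(\cS_\eps-\cS_0)U_0+\cS_0(\Pi U_0-u_0)+\cS_0(I-\Pi)(U_0-u_0).
\]
By \eqref{E:Mass} and \eqref{E:geps},
\[
\Pi U_0-u_0=g(M_\eps\rho_0^\eps-\eta_0),\qquad |U_0-u_0|\leq c|\rho_0^\eps-\bar\eta_0|+c\eps|\rho_0^\eps| .
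\]
Thus \eqref{E:Ops} gives $\|\cS_\eps(t,0)U_0-\cS_0(t,0)u_0\|_p\leq cN_t(\rho_0^\eps,\eta_0)$.
The same argument applies to the pair $h(s)$, $gf(s)$.
By \eqref{E:Duhamel}, $\|U(t)-g\eta(t)\|_p$ is bounded by the right-hand side of \eqref{E:Layer}.
So is $\eps\|U(t)\|_p$, by the first bound in \eqref{E:Ops}.
Since $|\rho^\eps-\bar\eta|\leq c|U-g\eta|+c\eps|U|$, we obtain \eqref{E:Layer}.

Finally, $M_\eps$ is uniformly bounded in $L^p$ and $M_\eps\bar\zeta=(1+O(\eps))\zeta$.
Hence $N_\sigma(\rho,\zeta)\leq c\|\rho-\bar\zeta\|_p+c\eps\|\zeta\|_p$, and \eqref{E:Main} follows.
\end{proof}

\subsection{Second order estimates}
Fix $(\xi,t)$ and $(\xi',s)$ with $\eps^2\leq\sigma\leq2$, and let $\bB=\bA_\eps-\bA_*$.
On $X\times(s,t)$ consider the functions
\[
u_\eps=K_\eps(\,\cdot\,;\xi',s),\quad u=\kappa_*(\,\cdot\,;\xi',s),\qquad
\phi_\eps=K_\eps(\xi,t;\,\cdot\,),\quad \phi=\kappa_*(\xi,t;\,\cdot\,).
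\]
The first two solve the forward equations for $\bA_\eps$ and $\bA_*$, and the last two solve the adjoint equations.
For every time difference $\sigma'\in(0,2]$ we have
\begin{equation}\label{E:All}
|K_\eps-\kappa_*|\leq c\,\theta(\sigma')(\cG_{\sigma'}+\cH_{\sigma'}).
\end{equation}
For $\sigma'\geq\eps^2$ this is \eqref{E:First}.
For $\sigma'<\eps^2$ it follows from the bounds on the two kernels separately, since then $\theta(\sigma')\geq e^{-\lambda}$.

\begin{lemma}\label{L:L1}
If $c_1=c_1(n,k,L)$ is large enough, then the weight $\varpi=\exp\{d_\Sigma(\cdot,\xi')^2/(c_1\sigma)\}$ satisfies
\[
\int_s^t\!\!\int_X\varpi\,|\bD(u_\eps-u)|\leq c\eps,\qquad \int_s^t\!\!\int_X\varpi\,|\bD u|\leq c .
\]
The same bounds hold for $\phi_\eps-\phi$ and $\phi$, with $\xi$ in place of $\xi'$ in the weight.
\end{lemma}

\begin{proof}
For large $c_1$ we have $\int_X\varpi\,(\cG_{\sigma'}+\cH_{\sigma'})(\cdot,\xi')\leq c$ for all $\sigma'\leq\sigma$.
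The second bound therefore follows from \eqref{E:Grad}.

The function $u_\eps-u$ solves \eqref{E:Gen} with $\bA=\bA_\eps$ and $F=\bB\bD u$.
Let $0<\sigma'\leq\sigma$ and $\ell=\sqrt{\sigma'}/4$.
Cover the slab $X\times(s+\frac{15}{16}\sigma',s+\sigma']$ by cylinders $C_\ell(\xi_i,s+\sigma')$ with bounded overlap.
On the doubled cylinders the time elapsed since $s$ is at least $3\sigma'/4$.
By \eqref{E:Cacc}, \eqref{E:All}, \eqref{E:Grad}, and $|\bB|\leq c\eps$,
\[
[\bD(u_\eps-u)]_{C_\ell(\xi_i,s+\sigma')}\leq c\,(\sigma')^{-1/2}\,\theta(\sigma'/2)\,(\cG_{\sigma'}+\cH_{\sigma'})(\xi_i,\xi').
\]
We apply the Cauchy--Schwarz inequality on each cylinder and sum over $i$.
If $c_1$ is large, the weighted integral over the slab is then at most $c\sqrt{\sigma'}\,\theta(\sigma'/2)$.
Taking $\sigma'=\sigma_j=(15/16)^j\sigma$, we bound the whole integral by
\[
c\sum_{j\geq0}\sqrt{\sigma_j}\,\bigl(\eps+e^{-\lambda\sigma_j/(2\eps^2)}\bigr)\leq c\eps .
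\]
The proof for $\phi_\eps-\phi$ and $\phi$ is the same, with the adjoint equations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Second}]
Let first $\eps^2\leq\sigma\leq2$ and $\tau=(s+t)/2$.
By the composition law, $\int_Xu_\eps\phi_\eps$ and $\int_Xu\phi$ are constant in time and equal $K_\eps(\xi,t;\xi',s)$ and $\kappa_*(\xi,t;\xi',s)$.
Evaluating them at time $\tau$, we obtain
\[
K_\eps-\kappa_*=\int_Xu(\phi_\eps-\phi)+\int_X(u_\eps-u)\phi+\int_X(u_\eps-u)(\phi_\eps-\phi)=:I_1+I_2+I_3 .
\]
By \eqref{E:All}, each factor in $I_3$ is at most $c\,\theta(\sigma/2)\cH_\sigma$.
Hence
\[
|I_3|\leq c\,\theta(\sigma/2)^2\,\cH_\sigma(\xi,\xi')\leq c\bigl(\eps^2+e^{-\lambda\sigma/\eps^2}\bigr)\cH_\sigma(\xi,\xi').
\]

By the equations for $u$ and $\phi_\eps$, the time derivative of $\int_Xu\phi_\eps$ is $\int_X\bB\bD u\cdot\bD\phi_\eps$.
At time $\tau'$ the integral $\int_Xu\phi_\eps$ equals $\cS_\eps(t,\tau')u(\tau')$ evaluated at $\xi$, and $\cS_\eps(t,\tau')u(\tau')\to u(t)$ weakly in $L^2$ as $\tau'\to t$.
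Arguing in the same way for $\int_Xu_\eps\phi$, we obtain
\[
I_1=-\int_\tau^t\!\!\int_X\bB\bD u\cdot\bD\phi_\eps,\qquad
I_2=-\int_s^\tau\!\!\int_X\bB\bD u_\eps\cdot\bD\phi
\]
for almost all $\xi$ and $\xi'$, which suffices since the kernels are continuous.
The integrals converge absolutely by \eqref{E:Grad} and Lemma \ref{L:L1}.

In $I_1$ we write $\phi_\eps=(\phi_\eps-\phi)+\phi$.
Since $u$ and $\phi$ are independent of $z$, \eqref{E:Close} and \eqref{E:Avg} give
\[
|I_1|\leq c\int_\tau^t\!\!\int_X|\bD u|\bigl\{\eps|\bD(\phi_\eps-\phi)|+\eps^2|\bD\phi|\bigr\}.
\]
By \eqref{E:Grad} and $d_\Sigma(\cdot,\xi')^2\geq\frac12d_\Sigma(\xi,\xi')^2-d_\Sigma(\cdot,\xi)^2$, we have on $X\times(\tau,t)$
\[
|\bD u|\leq c\,\sigma^{-1/2}\cH_\sigma(\xi,\xi')\exp\{d_\Sigma(\cdot,\xi)^2/(c_1\sigma)\}.
\]
Lemma \ref{L:L1} now gives $|I_1|\leq c\eps^2\sigma^{-1/2}\cH_\sigma(\xi,\xi')$.
Writing $u_\eps=(u_\eps-u)+u$ and exchanging the roles of $u$ and $\phi$, we get the same bound for $I_2$.

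Thus $|K_\eps-\kappa_*|\leq c\,\vartheta(\sigma)\cH_\sigma$ for $\eps^2\leq\sigma\leq2$.
By Lemma \ref{L:Long}, $|K_\eps-\kappa_*|\leq c\eps^2$ for all $\sigma\geq1$.
Since $g_\eps=g_*+O(\eps^2)$, the estimate \eqref{E:Ker2} follows from \eqref{E:Dict}.

Schur's test gives $\|\cS_\eps(t,s)-\cP_*(t,s)\|_{p\to p}\leq c\,\vartheta(\sigma)$ for $\sigma\geq\eps^2$.
This also holds for $\sigma<\eps^2$, because both operators are bounded and $\vartheta(\sigma)\geq e^{-\lambda}$.
By \eqref{E:Mass}, the data of $g_*\eta_*$ are $\Pi U_0$ and $\Pi h$.
Hence
\[
U(t)-g_*\eta_*(t)=(\cS_\eps-\cP_*)(t,0)U_0+\int_0^t(\cS_\eps-\cP_*)(t,s)h(s)\,ds .
\]
Since $|\rho^\eps-e^{-rV/k}\bar\eta_*|\leq c|U-g_*\eta_*|+c\eps^2|U|$, we obtain \eqref{E:Second}.
\end{proof}

\section{Optimality of the rate}\label{S:Sharp}
In this section the constants may depend on the fixed geometry and on auxiliary functions, but not on $\eps$ or $p$.

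\begin{proof}[Proof of Theorem \ref{T:Sharp} \textup{(i)}]
Since $\Gamma(0)$ is closed, there is a point $y_0$ with $W(y_0,0)\neq0$.
We identify $\Gamma(t)$ with $\Gamma(0)$ by the flow of $V\nu$ and use geodesic normal coordinates $Y\in\mathbb{R}^m$ centered at $y_0$.
Choose $\phi_0\in C_c^\infty(\mathbb{R}^m)$ such that $q_0=\operatorname{tr}[W(y_0,0)\nabla^2\phi_0]\not\equiv0$, and set
\[
\phi(Y)=\phi_0(Y/\eps),\qquad \eta_0(Y)=q_0(Y/\eps).
\]
Then $\|\eta_0\|_p$ is comparable to $\eps^{m/p}$, and $\|\bD\eta_0\|_2\leq c\eps^{m/2-1}$.
Let $\hat U=(\det\Psi)g\eta$.
The function $\hat U-\hat U(0)$ solves \eqref{E:Gen} with $F=\hat\bA_0\bD\hat U(0)$.
Since $g\det\Psi$ is Lipschitz, \eqref{E:Energy} gives $\|\eta(t)-\eta_0\|_2\leq c\sqrt t\,\eps^{m/2-1}$.
We can therefore fix $t_*\in(0,1)$, independent of $\eps$, such that
\begin{equation}\label{E:Persist}
\int_{\Gamma(t)}\eta\,\eta_0\,dy\geq c^{-1}\eps^m\quad\text{for }0\leq t\leq t_*\eps^2 .
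\end{equation}

Choose $\chi_1\in C_c^\infty((g_0(y_0,0),g_1(y_0,0)))$ with $\int\chi_1\,ds=0$ and $\int s\chi_1\,ds=1$.
Choose also a nonnegative $\chi_2\in C_c^\infty((0,t_*))$ with integral one.
For small $\eps$ the function
\[
\varphi(x,t)=J^{-1}\chi_1(r/\eps)\,\chi_2(t/\eps^2)\,\phi(y)
\]
belongs to $C_c^\infty(Q_{\eps,T})$.
Let
\[
\mathcal I=\int_{Q_{\eps,T}}\bar\eta\,(\partial_t\varphi+k\Delta\varphi)\,dx\,dt .
\]
The same integral with $\rho^\eps$ in place of $\bar\eta$ vanishes.
Moreover, $|\partial_t\varphi+k\Delta\varphi|\leq c\eps^{-2}$, and the support of $\varphi(\cdot,t)$ has volume at most $c\eps^{m+1}$.
By H\"older's inequality,
\begin{equation}\label{E:Upper}
|\mathcal I|\leq c\,\eps^{1+m-m/p}\sup_{0\leq t\leq\eps^2}\|\rho^\eps(t)-\bar\eta(t)\|_p .
\end{equation}

For a smooth function $\zeta$ on $S_T$ we have $\Delta\bar\zeta=J^{-1}\dG(JR^2\nG\zeta)$.
Together with \eqref{E:Geom}, this gives
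\[
(k\Delta-\partial_t)\bar\zeta=(k\Delta_\Gamma-\partial^\circ)\zeta+r\mathcal L_r\zeta .
\]
Here $\mathcal L_r$ is a second order operator on $\Gamma(t)$ with coefficients smooth in $(y,t,r)$, and its leading coefficient matrix at $r=0$ is $2kW$.
The first term on the right is independent of $r$, so its integral against $\varphi\,dx$ vanishes.
Hence
\[
\mathcal I=\int\chi_2(t/\eps^2)\int r\chi_1(r/\eps)\int_{\Gamma(t)}\eta\,\mathcal L_r^*\phi\,dy\,dr\,dt .
\]
Indeed, this identity holds with any smooth $\zeta$ in place of $\eta$ on both sides, and then for $\eta$ by density in $L^2$.
On the support of the integrand, $\mathcal L_r^*\phi=2k\eps^{-2}\eta_0+O(\eps^{-1})$ and $|\eta|\leq c$.
By \eqref{E:Persist},
\[
\mathcal I=2k\int\chi_2(t/\eps^2)\int_{\Gamma(t)}\eta\,\eta_0\,dy\,dt+O(\eps^{m+3})\geq c^{-1}\eps^{m+2}
\]
for small $\eps$.
So the supremum in \eqref{E:Upper} is at least $c^{-1}\eps^{1+m/p}$, which is comparable to $\eps\|\eta_0\|_p$.
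\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Sharp} \textup{(ii)}]
Since $J=1-rH+O(r^2)$, every function $\zeta$ on $\Gamma(t)$ satisfies
\begin{equation}\label{E:Mbar}
M_\eps\bar\zeta=\{1-\eps\mu H+O(\eps^2)\}\zeta .
\end{equation}
Assume (a).
Then $\mu H=0$, and \eqref{E:Corr} is \eqref{E:Limit} with the data $M_\eps\bar\eta_0$ and $M_\eps\bar f$.
By \eqref{E:Mbar} and \eqref{E:Ops}, $\|\eta_*(t)-\eta(t)\|_\infty=O(\eps^2)$.
Now (b) follows from \eqref{E:Second}.
Clearly (b) implies (c).

Assume (c).
Since $g$ is Lipschitz, every smooth function $\eta$ on $S_T$ solves \eqref{E:Limit} for some bounded $\eta_0$ and $f$.
By (c) and \eqref{E:Second}, for each $t>0$,
\begin{equation}\label{E:Small}
\eta_*(y,t)=e^{rV/k}\eta(y,t)+o(\eps)
\end{equation}
uniformly in $y$ and $r\in(\eps g_0,\eps g_1)$.
The left-hand side is independent of $r$.
Taking $\eta=1$ and comparing the two ends of the interval, we get $gV=0$.
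Thus $V=0$ and the surface is stationary.

For any smooth $\eta$, the function $w^\eps=(\eta_*-\eta)/\eps$ now solves
\[
\partial_t(g_*w^\eps)-k\dG(g_*e^{2\eps\mu W}\nG w^\eps)
=\frac1\eps\bigl\{gM_\eps\bar f-\partial_t(g_*\eta)+k\dG(g_*e^{2\eps\mu W}\nG\eta)\bigr\}.
\]
We expand the right-hand side, using \eqref{E:Mbar} and $gf=\partial_t(g\eta)-k\dG(g\nG\eta)$.
It equals $\mathcal R\eta+O(\eps)$ in $L^\infty$, where
\[
\mathcal R\eta=2k\dG(g\mu W\nG\eta)-kg\nG(\mu H)\cdot\nG\eta+g\,\partial_t(\mu H)\,\eta .
\]
Also $w^\eps(0)$ is bounded by \eqref{E:Mbar}.
By the energy estimate, $w^\eps$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.
By \eqref{E:Small}, $w^\eps(t)\to0$ for each $t>0$, so $w^\eps\to0$ weakly in $L^2(0,T;H^1)$.
Passing to the limit in the equation, we find $\mathcal R\eta=0$ almost everywhere, for every smooth $\eta$.
Consequently,
\[
4kg\mu\,W\nG\eta\cdot\nG\eta=\mathcal R(\eta^2)-2\eta\,\mathcal R\eta+\eta^2\,\mathcal R1=0 .
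\]
Since $\eta$ is arbitrary and $W$ is symmetric with $W\nu=0$, we conclude that $\mu W=0$.
This is (a).
\end{proof}

\end{document}
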